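# A short proof that a nonnegatively curved polyhedral $S^2\times S^2$ is a metric product

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Orshanskiy's theorem that a nonnegatively curved polyhedral manifold homeomorphic to $S^2\times S^2$ is a product of two convex polyhedral surfaces. One Mayer–Vietoris argument splits all tangent cones at once. Rounding off two-dimensional cones then reduces the global splitting to the classical de Rham theorem. The same rounding also gives a direct proof of the required case of Cheeger's vanishing theorem.

## Introduction

A *polyhedral 4-manifold* is a finite complex of Euclidean simplices, with its length metric, that is homeomorphic to a closed connected 4-manifold. Let $C_\beta$ denote the two-dimensional cone of total angle $2\pi\beta$. Near an interior point of a triangle, a polyhedral 4-manifold is modelled on $C_\beta\times\mathbb R^2$. It has *nonnegative curvature* in the sense of Alexandrov exactly when $\beta\le1$ for every triangle. We use only this angle condition.

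**Theorem** (Orshanskiy [O]). *A polyhedral 4-manifold $M$ of nonnegative curvature that is homeomorphic to $S^2\times S^2$ is isometric to the product of the surfaces of two convex polyhedra in $\mathbb R^3$.*

As usual, a doubly covered convex polygon counts as such a surface. The smooth situation is very different: Brendle and Hung [BH] recently constructed a metric of positive sectional curvature on $S^2\times S^2$.

**Previous work.** Orshanskiy's proof, in its arXiv version, has three stages.

1. Cheeger's Hodge theory for polyhedral spaces [C] and four matrix lemmas give two parallel plane fields on the regular set.
2. The singularities are shown to be products, one codimension at a time. Codimension three is excluded by a result of Panov on polyhedral Kähler manifolds [P]. Codimension four needs the splitting theorem for Alexandrov spaces and an analysis of geodesics in links and of nearest-point projections.
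3. A singular de Rham theorem is proved by hand. The leaves are shown to be compact, spherical and equidistant, and the space of leaves becomes the second factor.

Panov [P, §2.2] remarks, without giving details there, that the theorem can also be obtained by complex geometry. Nonnegatively curved polyhedral spaces have been smoothed by Ricci flow, in dimension three in [LMPS] and recently in all dimensions by Bamler and Cabezas-Rivas (see the account in [FLS]). That suggests another route, through much deeper analysis. Orshanskiy's is the only complete written proof I know.

**What is new.** We keep Orshanskiy's three-stage outline and replace the argument in each stage.

- The matrix lemmas become a dimension count in $\Lambda^+\oplus\Lambda^-$ (§2).
- Every tangent cone is described by a lattice in $\mathbb R^2$, and Mayer–Vietoris shows that this lattice is rectangular (§3). No classification of singularities, Kähler theory or comparison geometry is needed.
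- The global splitting is reduced to the smooth de Rham theorem (§4). No analysis of leaves is needed.

Sections 1–4 are a complete proof that quotes Cheeger's theorem, as [O] does. The optional §5 removes that input too, so that the proof rests on textbook results alone. No result of [O] or [P] is used.

## 1. Preliminaries

Let $M_{\rm reg}$ be the set of points with a Euclidean neighbourhood, and let $g$ be its flat metric. Call a triangle *singular* if its $\beta$ is less than $1$.

Since $M$ is a topological manifold, the link of each simplex is a homology manifold with the homology of a sphere. We use three standard consequences. Below, $T$ is the tangent cone at a point $x$, and $o$ is its apex.

**(F1)** Any two 4-simplices containing a given point are joined by a chain of 4-simplices in which consecutive ones share a 3-face containing that point. So a broken line can be pushed off a polyhedral subset of dimension at most 2 with an arbitrarily small change of length. In particular, the complement in $T$ of such a closed subset is connected, and its intrinsic metric has completion $T$.

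**(F2)** $H_1(T\setminus o)\cong H_2(M,M\setminus x)=0$, with integer coefficients.

**(F3)** A point that is not a vertex and lies on no closed singular triangle is regular. Only an interior point of an edge needs comment. The link of that edge is a 2-sphere of curvature 1 without cone points, so it is the round sphere.

**Rounding a cone.** We use a standard smoothing (compare [LMPS]). The metric of $C_\beta$, for $\beta\le 1$, is $dr^2+r^2d\theta^2$ with $\theta\in\mathbb R/2\pi\beta\mathbb Z$. Give $C_\beta$ the smooth coordinate $\zeta=re^{i\theta/\beta}$. Fix a smooth nondecreasing function $\chi$ on $[0,\infty)$ that equals $0$ near $0$ and $1$ on $[1,\infty)$. The *$\varepsilon$-rounding* of $C_\beta$ is the metric

$$a(r)^2dr^2+r^2d\theta^2,\qquad a(r)=\beta+(1-\beta)\chi(r/\varepsilon). \tag{1}$$

It is smooth, since it equals $\beta^2|d\zeta|^2$ near the apex. It agrees with the cone metric for $r\ge\varepsilon$, and everywhere it lies between $\beta^2$ times the cone metric and the cone metric. Its Gauss curvature is $a'/(ra^3)\ge0$.

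## 2. Two parallel plane fields

Cheeger's theorem [C] says that, for a closed polyhedral manifold of nonnegative curvature, the closed and coclosed $L^2$ forms of degree $k$ on $M_{\rm reg}$ are exactly the parallel ones, and that they form a space of dimension $b_k(M)$.

**Lemma 1.** *The tangent bundle of $M_{\rm reg}$ is an orthogonal sum $E_1\oplus E_2$ of parallel oriented plane fields. Every singular triangle is parallel to $E_1$ or to $E_2$.*

*Proof.* Orient $M$. Parallel 2-forms correspond to fixed vectors of the holonomy group in $\Lambda^2=\Lambda^+\oplus\Lambda^-$. The group acts on each summand through $SO(3)$, so its fixed space in each summand has dimension $0$, $1$ or $3$. The two dimensions add up to $b_2(M)=2$, so both equal $1$.

Choose a parallel self-dual form $\omega^+$ and a parallel anti-self-dual form $\omega^-$, both of norm 1. Their sum $\omega$ is nonzero, and

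$$\omega\wedge\omega=(|\omega^+|^2-|\omega^-|^2)\,\mathrm{vol}=0.$$

Hence $\omega$ is decomposable and defines a parallel oriented plane field $E_1$. Put $E_2=E_1^\perp$, oriented using the orientation of $M$.

The holonomy around a singular triangle is a nontrivial rotation whose fixed space is the plane of the triangle. It also acts on each $E_i$ by a rotation, so this two-dimensional fixed space is $E_1$ or $E_2$. ∎

## 3. Every tangent cone is a product

**Lemma 2.** *The tangent cone $T$ at any $x\in M$ is isometric to $C_{\beta_1}\times C_{\beta_2}$ for some $\beta_1,\beta_2\le1$. The isometry takes apex to apex and makes $E_i$ tangent to the $i$-th factor.*

*Proof.* **Polar coordinates.** The cone $T$ is a union of convex cones, which we call chambers, one for each 4-simplex containing $x$. On each chamber choose linear isometric coordinates $(z_1,z_2)\in\mathbb C^2$, centred at $o$, whose $z_i$-axis is the oriented plane $E_i$. Each $z_i$ is unique up to a constant factor of modulus 1.

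Since $E_i$ is parallel, the functions $z_i$ of two chambers with a common 3-face agree on that face up to such a factor. By (F1), the same holds on the intersection of any two chambers. Therefore $r_i=|z_i|$ is a well-defined continuous function on $T$, and $r_1^2+r_2^2$ is the squared distance to $o$.

On $U_i=\{r_i>0\}$, the angle $\theta_i=\arg z_i$ is locally a continuous function, defined up to an additive constant. Explicitly, near $y\in U_i$ take $\arg(z_i/z_i(y))$ on every chamber containing $y$. The increments of $\theta_i$ along loops define a homomorphism

$$p_i:H_1(U_i)\to\mathbb R .$$

Put $U=U_1\cap U_2$. Its complement is a polyhedral set of dimension at most 2 containing $o$. Each singular 2-face of $T$ contains $o$ and is parallel to $E_1$ or $E_2$, so it too lies in this complement. By (F1) and (F3), $U$ is a connected flat manifold with completion $T$. Its metric is

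$$g=(dr_1^2+r_1^2d\theta_1^2)+(dr_2^2+r_2^2d\theta_2^2). \tag{2}$$

**The period lattice.** Give $U$ the auxiliary metric $\sum_i\big((d\log r_i)^2+d\theta_i^2\big)$. This metric is complete, because the map $(\log r_1,\log r_2):U\to\mathbb R^2$ is proper and 1-Lipschitz. On the universal cover, the map

$$(\log r_1,\log r_2,\theta_1,\theta_2):\widetilde U\to\mathbb R^4$$

is thus a local isometry from a complete connected manifold. It is therefore a covering, and hence a diffeomorphism. Deck transformations fix the $r_i$ and translate the $\theta_i$ by their periods. Consequently

$$U=(0,\infty)^2\times(\mathbb R^2/\Gamma),\qquad \Gamma=\{(p_1(c),p_2(c)):c\in H_1(U)\},$$

with $g$ given by (2). The surface $\mathbb R^2/\Gamma=\{r_1=r_2=1\}$ is compact, so $\Gamma$ is a lattice.

**The lattice is rectangular.** We have $U_1\cup U_2=T\setminus o$. By Mayer–Vietoris and (F2), the sequence

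$$H_1(U)\longrightarrow H_1(U_1)\oplus H_1(U_2)\longrightarrow H_1(T\setminus o)=0$$

is exact. Hence $\Gamma=\operatorname{im}p_1\times\operatorname{im}p_2$. Being a lattice, $\Gamma$ equals $2\pi\beta_1\mathbb Z\times2\pi\beta_2\mathbb Z$ for some $\beta_1,\beta_2>0$.

By (2), $U$ is now a product of two punctured cones. Taking completions gives $T=C_{\beta_1}\times C_{\beta_2}$. If $\beta_i\neq1$, then the cone angle $2\pi\beta_i$ occurs along a two-dimensional set, and hence along a triangle. So $\beta_i\le1$. ∎

## 4. Proof of the theorem

**A smooth structure.** By Lemma 2, every point $x\in M$ is the centre of a *product chart* $D_1\times D_2$, where $D_i$ is a disc about the apex of $C_{\beta_i(x)}$. Transition maps are local isometries preserving $E_1$ and $E_2$. So on the regular part of a small box, and by continuity on the whole box, a transition map is a product of orientation-preserving local isometries of the factors.

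Such a local isometry is smooth in the coordinate $\zeta$, since near an apex with $\beta<1$ it is a rotation. The product charts therefore make $M$ a smooth manifold with two complementary smooth foliations. Write $g=g_1+g_2$, where in each chart $g_i$ is the cone metric of the $i$-th factor.

**A smooth metric with the same foliations.** Let $S_i=\{x:\beta_i(x)<1\}$. In a product chart, $S_i$ is either empty or the set $\{r_i=0\}$. Thus $S_i$ is compact and $\beta_i$ is locally constant on it. In a sufficiently small chart centred on $S_i$ we have $r_i=\operatorname{dist}(\cdot,S_i)$.

Choose $\varepsilon$ so small that such charts cover the $2\varepsilon$-neighbourhood of $S_i$. In these charts replace $g_i$ by its $\varepsilon$-rounding (1), and elsewhere leave $g_i$ unchanged. The added term $(a(r_i)^2-1)\,dr_i^2$ depends only on $r_i$ and $\beta_i$, so the definitions agree on overlaps.

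The resulting tensor $\tilde g_i$ is locally the pull-back of a smooth metric on the $i$-th factor. Hence $\tilde g_1+\tilde g_2$ is a smooth Riemannian metric on $M$ for which the two foliations are orthogonal and parallel.

**The splitting.** De Rham's theorem [KN, Ch. IV, §6] says that a complete simply connected Riemannian manifold with two complementary orthogonal parallel distributions is the product of their leaves through a point. Since $M$ is compact and simply connected, we obtain a diffeomorphism $M\cong A_1\times A_2$ that carries our foliations to the two factor foliations. The $A_i$ are closed simply connected surfaces, so they are spheres.

Now return to the original metric $g$. Under this diffeomorphism, product charts are locally product maps. So for each $q\in A_1$, the germ at $q$ of the cone metric that $g_1$ induces on $A_1\times\{y\}$ is locally constant in $y\in A_2$. As $A_2$ is connected, this germ is independent of $y$. The same holds for $g_2$.

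Thus $M$, with its original metric, is the product of two spheres, each flat apart from finitely many cone points of angle less than $2\pi$. By Alexandrov's realization theorem [A], every such sphere is isometric to the surface of a convex polyhedron in $\mathbb R^3$, possibly a doubly covered polygon. ∎

## 5. Doing without Cheeger's theorem

Cheeger's theorem was used only to find nonzero parallel forms $\omega^+$ and $\omega^-$. The following special case of it suffices, and we prove it directly.

**Proposition.** *Let $M$ be an oriented polyhedral 4-manifold of nonnegative curvature, and let $c\in H^2(M;\mathbb R)$. There is a parallel 2-form $\omega$ on $M_{\rm reg}$ with $\int\omega\wedge\omega=c\cdot c$.*

Indeed, the self-dual and anti-self-dual parts of $\omega$ are parallel. The first is nonzero if $c\cdot c>0$, and the second is nonzero if $c\cdot c<0$. Both signs occur on $S^2\times S^2$.

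We will round off the triangles and cut off the edges. The cutoff is made possible by the refined Kato inequality [S, CGH], whose short proof we include. The idea of using such an inequality to work with a low power of the norm goes back to Stein and Weiss [SW].

**Lemma 3.** *Let $\omega$ be a closed and coclosed 2-form on a Riemannian 4-manifold, possibly incomplete, with nonnegative curvature operator. Put $u=(1+|\omega|^2)^{1/2}$. For every compactly supported Lipschitz function $\phi$,*

$$\int\phi^2u^{-7/5}|\nabla\omega|^2\le900\int u^{3/5}|\nabla\phi|^2 .$$

*Proof.* At a given point choose an orthonormal frame in which $\nabla u$ is a multiple of $e_1$. For $\{j,k,l\}=\{2,3,4\}$, the equations $d\omega=0$ and $d^*\omega=0$ give

$$\nabla_1\omega_{jk}=\nabla_j\omega_{1k}-\nabla_k\omega_{1j},\qquad \nabla_1\omega_{1j}=-\nabla_k\omega_{kj}-\nabla_l\omega_{lj},$$

with no summation. These express the six components of $\nabla_1\omega$ through twelve distinct other components of $\nabla\omega$, two at a time. Hence $|\nabla_1\omega|^2\le2(|\nabla\omega|^2-|\nabla_1\omega|^2)$, and so

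$$|\nabla u|^2\le|\nabla_1\omega|^2\le\tfrac23|\nabla\omega|^2 .$$

Bochner's formula gives $u\Delta u+|\nabla u|^2=\frac12\Delta|\omega|^2\ge|\nabla\omega|^2$. Therefore

$$\operatorname{div}(u^{-2/5}\nabla u)\ge u^{-7/5}\Big(|\nabla\omega|^2-\tfrac75|\nabla u|^2\Big)\ge\tfrac1{15}\,u^{-7/5}|\nabla\omega|^2 .$$

Let $I$ be the left side of the asserted inequality. Multiplying by $\phi^2$, integrating by parts and applying Cauchy–Schwarz, we get

$$I\le30\int|\phi|\,u^{-2/5}|\nabla u|\,|\nabla\phi|\le30\,I^{1/2}\Big(\int u^{3/5}|\nabla\phi|^2\Big)^{1/2}. \qquad ∎$$

*Proof of the Proposition.* Let $\rho$ be the distance to the 1-skeleton, and put $W_\delta=\{\rho>\delta\}$. Let $V$ be the complement of the 2-skeleton. Using the coordinate $\zeta$ transverse to each triangle makes $W_0$ a smooth manifold. In these coordinates $g$ is comparable to the Euclidean metric. Constants $K$ below do not depend on $\delta$.

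**Closed forms.** Call a 2-form on $V$ *admissible* if it is bounded and closed in the sense of distributions. Parallel forms are admissible. By the simplicial de Rham theorem [W], the class $c$ is represented by a closed piecewise polynomial form $\alpha$, and $\int\alpha\wedge\alpha=c\cdot c$. The form $\alpha$ is admissible, because its pull-backs to a 3-face from the two sides agree.

If $\xi$ is admissible and $\eta$ is a smooth 1-form with compact support in $W_0$, then

$$\int d\eta\wedge\xi=0. \tag{3}$$

To see this, replace $\eta$ by $\chi(r/t)\eta$, where $r$ is the distance to the 2-skeleton and $t$ is small. The new form has compact support in $V$, so the integral vanishes. The derivative of the cutoff is $O(1/t)$ on a set of volume $O(t^2)$, so letting $t\to0$ gives (3).

**Harmonic forms.** Fix a small $\delta>0$. The triangles meet $\{\rho\ge\delta\}$ in disjoint compact subsets of their interiors. So for sufficiently small $\varepsilon<\delta$ we can apply the $\varepsilon$-rounding transversally to each triangle and obtain a smooth metric $g_\delta$ on $W_\delta$. It satisfies $K^{-1}g\le g_\delta\le g$. Locally it is the product of a nonnegatively curved surface and a plane, so its curvature operator is nonnegative.

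Let $\omega_\delta$ be the element of least norm in the $L^2(W_\delta,g_\delta)$-closure of

$$\{\alpha+d\eta:\ \eta\text{ smooth with compact support in }W_\delta\}.$$

It is weakly closed by (3), and weakly coclosed by minimality. Hence it is smooth, by interior elliptic regularity. Moreover $\|\omega_\delta\|_{L^2}\le\|\alpha\|_{L^2}\le K$, and (3) gives

$$\int_{W_\delta}\omega_\delta\wedge\xi=\int_{W_\delta}\alpha\wedge\xi\qquad\text{for every admissible }\xi. \tag{4}$$

Apply Lemma 3 to $\omega_\delta$, writing $u_\delta=(1+|\omega_\delta|^2)^{1/2}$. Take $\phi=0$ where $\rho\le2\delta$, $\phi=1$ where $\rho\ge3\delta$, and $\phi$ affine in $\rho$ in between. The 1-skeleton has codimension three, so $\{\rho\le3\delta\}$ has volume at most $K\delta^3$. Hölder's inequality then gives

$$\int_{W_{3\delta}}u_\delta^{-7/5}|\nabla\omega_\delta|^2\le K\delta^{-2}\Big(\int_{W_\delta} u_\delta^2\Big)^{3/10}(\delta^3)^{7/10}\le K\delta^{1/10}. \tag{5}$$

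**The limit.** For small $\delta$, any given compact subset of $V$ lies in $W_{3\delta}$, and $g_\delta=g$ near it. There the coefficients of $\omega_\delta$ in flat coordinates are harmonic functions with bounded $L^2$ norms. Hence, along a sequence $\delta\to0$, the forms $\omega_\delta$ converge in $C^1_{\rm loc}(V)$ to a form $\omega$.

By (5), $\omega$ is parallel. It extends to a parallel form on $M_{\rm reg}$, since removing the 2-skeleton does not disconnect a Euclidean ball.

The forms $\omega_\delta$, extended by zero, are bounded in $L^2$, so they also converge to $\omega$ weakly in $L^2$. By (4), $\int\omega\wedge\xi=\int\alpha\wedge\xi$ for every admissible $\xi$. Taking $\xi=\omega$ and then $\xi=\alpha$ yields

$$\int\omega\wedge\omega=\int\alpha\wedge\omega=\int\alpha\wedge\alpha=c\cdot c. \qquad ∎$$

**Remark.** With the Proposition in place of Cheeger's theorem, the homeomorphism to $S^2\times S^2$ is used only to know that $M$ is simply connected and has indefinite intersection form. The conclusion of the Theorem therefore holds under these weaker topological hypotheses.
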